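\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand\g{{\mathfrak g}}
\newcommand\K{\mathbb K}
\newcommand\C{\mathbb C}
\newcommand\U{\mathcal U}
\newcommand\Walg{\mathcal W}
\newcommand\Weyl{{\bf A}}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\D{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\M{\mathcal M}
\newcommand\R{\mathcal R}
\newcommand\I{\mathcal I}
\newcommand\J{\mathcal J}
\newcommand\Fl{\mathfrak B}
\newcommand\Orb{\mathbb O}
\newcommand\Leaf{\mathcal L}
\newcommand\gr{\operatorname{gr}}
\newcommand\VA{\operatorname{V}}
\newcommand\Prim{\operatorname{Pr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\im{\operatorname{im}}
\newcommand\rk{\operatorname{rk}}
\newcommand\IC{\operatorname{IC}}
\newcommand\ev{\operatorname{ev}}
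\newcommand\so{\mathfrak{so}}
\newcommand\spl{\mathfrak{sp}}
\newcommand\quo{/\!/}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\title{Primitive ideals for W-algebras in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We parametrize the primitive ideals of an arbitrary finite W-algebra by points of affinized covers of nilpotent orbits. We also determine when Losev's map to the primitive spectrum of the enveloping algebra is injective, and work out both answers for the orthogonal and symplectic Lie algebras.
\end{abstract}
\maketitle

\section{Introduction}
Fix a semisimple Lie algebra $\g\cong\g^*$ over an algebraically closed field $\K$ of characteristic $0$, with adjoint group $G$ and enveloping algebra $\U$. Let $e\in\g$ be nilpotent, with orbit $\Orb$ and component group $A(e)=G_e/G_e^\circ$. The finite W-algebra $\Walg$ of $e$, \cite{Premet1}, quantizes the Slodowy slice $S$ at $e$.

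In \cite{Wquant} Losev constructed maps $\I\mapsto\I^\dagger$ and $\J\mapsto\J_\dagger$ between the two-sided ideals of $\Walg$ and of $\U$. The first one restricts to a map of primitive spectra
$$\bullet^\dagger:\Prim(\Walg)\rightarrow\Prim(\U),$$
whose image consists of the ideals $\J$ with $e$ in the associated variety $\VA(\U/\J)$. Since $\Prim(\U)$ is well understood, classifying $\Prim(\Walg)$ amounts to describing the fibers.

This has been done in three situations. If $\VA(\U/\J)=\overline\Orb$, the fiber is a single $A(e)$-orbit of finite dimensional irreducible modules. This was conjectured by Premet and proved in \cite{HC}, and the orbit was computed by Losev and Ostrik, \cite{LO}, and Bezrukavnikov and Losev, \cite{BL}. For minimal $e$ the map is injective by Premet, \cite{Premet2}. For $\g=\mathfrak{sl}_n$ it is injective by the main theorem of Losev's paper \cite{typeA}. We do not know of an earlier description of the remaining fibers.

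Let $\J\in\Prim(\U)$. By \cite{Joseph}, $\VA(\U/\J)$ is the closure of a nilpotent orbit $\Orb'=Ge'$; we write $\J\in\Prim_{\Orb'}(\U)$. Let $Y_\J$ be the $A(e')$-orbit of finite dimensional irreducible modules that lies over $\J$ for the W-algebra of $e'$. It defines a connected cover of $\Orb'$ and its affinization,
$$\Orb_\J:=G\times^{G_{e'}}Y_\J,\qquad X_\J:=\Spec\K[\Orb_\J].$$
The covering map extends to a finite morphism $\pi:X_\J\rightarrow\overline{\Orb'}$.

\begin{Thm}\label{Thm:main}
For all $\g$, $e$ and $\J\in\Prim(\U)$ there is an $A(e)$-equivariant bijection
$$\{\I\in\Prim(\Walg)\mid\I^\dagger=\J\}\cong\pi^{-1}(e).$$
The intersection of the ideals in this fiber is $\J_\dagger$.
\end{Thm}

For $\g=\mathfrak{sl}_n$ the groups $A(e')$ are trivial and the orbit closures are normal, \cite{KP1}, so we recover the theorem of \cite{typeA}. Proposition \ref{Prop:count} below computes the cardinality of the fiber from Springer representations. It leads to a criterion for injectivity. Let $\Fl_e$ be the Springer fiber. For an orbit $\Orb'=Ge'$ put $d'=\dim\Fl_{e'}$, and let $H^{2d'}(\Fl_e)_{\Orb'}$ be the sum of those irreducible submodules of $H^{2d'}(\Fl_e,\C)$, for the Weyl group, that the Springer correspondence attaches to $\Orb'$.

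\begin{Thm}\label{Thm:inj}
For $\K=\C$ the following are equivalent.
\begin{enumerate}
\item The map $\bullet^\dagger:\Prim(\Walg)\rightarrow\Prim(\U)$ is injective.
\item Whenever $e\in\overline{\Orb'}$, the preimage of $S$ in $G/G_{e'}^\circ$ is connected.
\item Whenever $e\in\overline{\Orb'}$, the module $H^{2d'}(\Fl_e)_{\Orb'}$ is irreducible.
\end{enumerate}
\end{Thm}

Now let $\g=\so_n$ or $\spl_n$, and take the component groups in $\operatorname{SO}_n$ or $\operatorname{Sp}_n$. Suppose $e\in\overline{\Orb'}$. Let $\mu,\mu'$ be the Jordan types of $e,e'$, and put $r_k=\rk e^k$, $r'_k=\rk e'^k$. Call an integer $k\geqslant0$ {\it tight} if $r_k=r'_k$. Call it {\it orthogonal} if it is even and $\g=\so_n$, or odd and $\g=\spl_n$, and {\it symplectic} otherwise. Let $\Gamma(\mu,\mu')$ be the group of families of signs $(\gamma_k)$, indexed by the tight orthogonal $k$, such that
\begin{itemize}
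\item $\gamma_k=1$ for $k\gg0$, and $\gamma_0=1$ if $\g=\so_n$;
\item $\gamma_{j-1}=\gamma_{j+1}$ for each tight symplectic $j>0$ that is not a part of $\mu'$.
\end{itemize}
Taking determinants on $\im e^k$ and on $\im e'^k$ defines homomorphisms from $A(e)$ and from $A(e')$ to $\Gamma(\mu,\mu')$.

\begin{Thm}\label{Thm:classical}
For $\g=\so_n$ or $\spl_n$, the fiber of $\bullet^\dagger$ over $\J\in\Prim_{\Orb'}(\U)$ is isomorphic, as an $A(e)$-set, to the quotient of $\Gamma(\mu,\mu')$ by the image of the stabilizer in $A(e')$ of a point of $Y_\J$.
\end{Thm}

\begin{Cor}\label{Cor:list}
Let $\K=\C$.
\begin{enumerate}
\item For $\g=\spl_n$ the map $\bullet^\dagger$ is injective if and only if $\mu=(1^n)$, or $\mu$ has an even part $a$ of odd multiplicity and all parts lie in $\{a+1,a,a-1,1\}$.
\item For $\g=\so_n$ it is injective if and only if all parts of $\mu$ lie in $\{a,a\pm1\}$ for some odd $a$, or $\mu$ has odd parts $a<b$ of odd multiplicities and all parts lie in $\{a,a\pm1,b,b\pm1\}$.
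\end{enumerate}
\end{Cor}

For example, if $\g=\spl_6$ and $\mu=(3,3)$, then $A(e)$ is trivial and $\bullet^\dagger$ is not injective. So Premet's conjecture does not extend to ideals of infinite codimension: a fiber need not be a single $A(e)$-orbit. In the exceptional types, condition (3) of Theorem \ref{Thm:inj} can be read off from the tables of Green functions, but we have not compiled the resulting list.

The proof of Theorem \ref{Thm:main} uses the completions of \cite{HC,typeA}. We put a filtration on $\U/\J$ whose associated graded is an Azumaya algebra over $\Orb_\J$, restrict it to $S$, and lift central idempotents. The same Azumaya algebra was used by Losev and Panin, \cite{LP}, to bound Goldie ranks. The proof of Theorem \ref{Thm:classical} adapts the normality argument of Kraft and Procesi, \cite{KP2}, to covers.

\section{W-algebras and Harish-Chandra algebras}\label{SECTION_W}
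\subsection{Completions and ideals}
Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$, so that $S=e+\mathfrak z_\g(f)$, and put $Q=Z_G(e,h,f)$. The Kazhdan action $t.x=t^{-2}\operatorname{Ad}(t^h)x$ contracts $S$ to $e$, and $\K[S]$ is generated in degrees at least $2$. The action map $G\times S\rightarrow\g$ is smooth. The symplectic leaves of $S$ are the components of its intersections with adjoint orbits, \cite{GG}.

Let $\U_\hbar,\Walg_\hbar$ be the Rees algebras, where $\deg\hbar=1$ and $\g\subset\U_\hbar$ has degree $2$. Ideals $\J\subset\U$ correspond to graded $\hbar$-saturated ideals $\J_\hbar\subset\U_\hbar$, and likewise for $\Walg$.

Let $\A_\hbar$ be $\U_\hbar$ or $\Walg_\hbar$. A {\it Harish-Chandra} (HC) $\A_\hbar$-bimodule is a graded bimodule $\M_\hbar$ that is finitely generated on the left, on which $\hbar$ is central and injective, and that satisfies $[\A_\hbar,\M_\hbar]\subset\hbar^2\M_\hbar$. For $\U_\hbar$ we also require that the action $\hbar^{-2}\operatorname{ad}$ of $\g$ integrates to $G$. A {\it HC algebra} is a graded algebra with a graded homomorphism from $\A_\hbar$ that makes it a HC bimodule. We write
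$$\M=\M_\hbar/(\hbar-1)\M_\hbar,\qquad M=\M_\hbar/\hbar\M_\hbar,$$
and similarly with other letters. So $M$ is the associated graded of $\M$ for a good filtration. The operators $\hbar^{-2}[a,\cdot]$ make $M$ a Poisson module over $\K[\g^*]$ or $\K[S]$.

Put $V=[\g,f]$, let $\Weyl^\wedge_\hbar$ be the completed homogenized Weyl algebra of $V$, and let $\wedge$ otherwise denote completion at $e$. We use the following known facts.

\smallskip
(W1) There is a $Q\times\K^\times$-equivariant isomorphism $\U^\wedge_\hbar\cong\Weyl^\wedge_\hbar\widehat\otimes_{\K[[\hbar]]}\Walg^\wedge_\hbar$, where $\K^\times$ acts by the Kazhdan action, \cite[Theorem 2.3.1]{HC}.

(W2) The rule $\M^\wedge_\hbar=\Weyl^\wedge_\hbar\widehat\otimes(\M_{\hbar\dagger})^\wedge$ defines an exact monoidal functor from HC $\U_\hbar$-bimodules to $Q$-equivariant HC $\Walg_\hbar$-bimodules. Modulo $\hbar$ it is the pull-back $M\mapsto M\otimes_{\K[\g^*]}\K[S]$, \cite[Section 3.3]{HC}. In particular, it takes HC algebras to HC algebras.

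(W3) The ideal $\J_\dagger$ is obtained by applying this functor to $\J_\hbar$, and $(\I^\dagger)_\hbar$ is the preimage of $\Weyl^\wedge_\hbar\widehat\otimes\I^\wedge_\hbar$ in $\U_\hbar$. Hence $\J\subset\I^\dagger$ if and only if $\J_\dagger\subset\I$, and $\VA(\Walg/\J_\dagger)=\VA(\U/\J)\cap S$. A prime ideal of $\Walg$ is primitive exactly when it has a central character, and then its associated variety is irreducible, see \cite{ES,Ginzburg1} and \cite[Section 2.4]{typeA}.

(W4) If $\J\in\Prim_\Orb(\U)$, then $\J=(\J_\dagger)^\dagger$ and $\Walg/\J_\dagger=\prod_{y\in Y_\J}\End(y)$. The dimension of this algebra is the multiplicity of $\U/\J$ on $\overline\Orb$. See \cite[Sections 1.2, 1.3]{HC}; semisimplicity follows by applying Theorem 1.2.2 there to the radical of $\J_\dagger$.

\subsection{A finiteness lemma}
The next lemma is a variant of finiteness results of Ginzburg, \cite{Ginzburg2}, and Losev, \cite{HC}. We write $M[[V]]$ for the space of formal power series in a basis of $V$ with coefficients in $M$.

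\begin{Lem}\label{Lem:fin}
Let $\M_\hbar$ be a HC $\Walg_\hbar$-algebra such that $\Supp M$ consists of nilpotent elements. Put $\R_\hbar=\Weyl^\wedge_\hbar\widehat\otimes\M^\wedge_\hbar$, and let $\varphi:\U_\hbar[\hbar^{-1}]\rightarrow\R_\hbar[\hbar^{-1}]$ be the homomorphism given by (W1). Then $\D_\hbar:=\R_\hbar\cap\im\varphi$ is a HC $\U_\hbar$-algebra. Moreover, $D$ embeds into $M[[V]]$, and $\Supp D\subset\overline{G\cdot\Supp M}$.
\end{Lem}
\begin{proof}
We have $\D_\hbar\cap\hbar\R_\hbar=\hbar\D_\hbar$. So $[\U_\hbar,\D_\hbar]\subset\hbar^2\D_\hbar$, and $D$ embeds into $\R_\hbar/(\hbar)=M^\wedge[[V]]$. The subalgebra $\D_\hbar$ of $\im\varphi$ is stable under $G$ and the Kazhdan action, so it is graded. Kazhdan homogeneous elements of $M^\wedge[[V]]$ lie in $M[[V]]$. Thus $D\subset M[[V]]$, and (W1) gives a Poisson homomorphism $\K[\g^*]\rightarrow\K[S][[V]]$.

We claim that every $\g$-stable $\K[\g^*]$-submodule $P\subset M[[V]]$ on which $\g$ integrates to $G$ is finitely generated and supported on $\overline{G\cdot\Supp M}$. Here $M$ can be any finitely generated Poisson module with nilpotent support. Associated primes of $M$ are Poisson, so they are the ideals of closures of leaves. The elements killed by a maximal associated prime form a Poisson submodule. Filtering $M$, we may therefore assume that it is a torsion-free $\K[\overline\Leaf]$-module for a leaf $\Leaf$.

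Pick $x\in\Leaf$ near which $M$ is locally free. Then $M[[V]]$ embeds into a free module over the power series ring $\K[\Leaf]^\wedge_x[[V]]$. The Hamiltonian vector fields of the elements of $\g$ on the corresponding formal disc project to the vector fields of the adjoint action. Since $\dim Gx=\dim V+\dim\Leaf$, they span the tangent space at the closed point, and the disc is the formal neighborhood of $x$ in $Gx$. So $\g_x$ acts on the fiber $M(x)$, and the evaluation $\ev:P\rightarrow M(x)$ is $\g_x$-equivariant. Its kernel contains no nonzero $\g$-submodule, because a suitable element of $\g$ lowers the order of vanishing of any nonzero element of the kernel. Hence
$$p\mapsto\big(g\mapsto\ev(g^{-1}p)\big)$$
is a $\K[\g^*]$-linear embedding of $P$ into the space of sections of a homogeneous vector bundle on $G/G_x^\circ$. The boundary of $Gx$ has codimension at least $2$, so this space is a finitely generated $\K[\overline{Gx}]$-module. The claim follows.

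In particular, the grading of $D$ is bounded below. Since $\bigcap_k\hbar^k\R_\hbar=0$, so is the grading of $\D_\hbar$. By the graded Nakayama lemma, $\D_\hbar$ is finitely generated.
\end{proof}

\begin{Cor}\label{Cor:adm}
If $\I\in\Prim(\Walg)$, then $\VA(\U/\I^\dagger)\subset\overline{G\cdot\VA(\Walg/\I)}$.
\end{Cor}
\begin{proof}
For $\M_\hbar=\Walg_\hbar/\I_\hbar$ we have $\D=\U/\I^\dagger$.
\end{proof}

\section{Proof of the main theorem}
We may assume that $e\in\overline{\Orb'}$, as otherwise both sets in Theorem \ref{Thm:main} are empty and $\J_\dagger=\Walg$. Objects attached to $e'$ carry a prime.

\subsection{Classical level}
Let $X$ be an irreducible $G$-variety with a finite equivariant morphism onto $\overline{\Orb'}$ and a commuting $\K^\times$-action that covers $x\mapsto t^{-2}x$. An example is $\Spec\K[G/H]$ for $G^\circ_{e'}\subset H\subset G_{e'}$, with $t$ acting by right multiplication by $t^{-h'}$. Put $X_S=S\times_\g X$, and let $X_e$ be the set of points over $e$.

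\begin{Lem}\label{Lem:comp}
Each connected component of $X_S$ contains exactly one point of $X_e$. If $X$ is normal, these components correspond bijectively to the connected components of the preimage of $S\cap\Orb'$ in $X$.
\end{Lem}
\begin{proof}
The map $G\times X_S\rightarrow X$ is smooth. So $X_S$ is reduced, the preimage of $\Orb'$ is dense in $X_S$, and $X_S$ is normal if $X$ is. This proves the second claim. The Kazhdan action lifts to $X_S$, and $\K[X_S]$ is finite over $\K[S]$. So $\K[X_S]$ is non-negatively graded, and its degree $0$ part is the algebra of functions on the fixed point set $X_e$. All idempotents have degree $0$, which proves the first claim.
\end{proof}

Put $\widehat S=S\times_\g\Orb_\J$. This is a finite \'etale cover of $S\cap\Orb'$. By the lemma, $\pi^{-1}(e)$ is $A(e)$-equivariantly identified with the set $\pi_0(\widehat S)$ of connected components.

\subsection{An Azumaya algebra}
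\begin{Prop}\label{Prop:Az}
There is a HC $\U_\hbar$-algebra $\D_\hbar$, with $\U_\hbar/\J_\hbar\subset\D_\hbar\subset(\U_\hbar/\J_\hbar)[\hbar^{-1}]$, such that $D$ is a torsion-free $\K[\overline{\Orb'}]$-module and $D|_{\Orb'}$ is the push-forward of an equivariant Azumaya algebra on $\Orb_\J$.
\end{Prop}
\begin{proof}
We work at the point $e'$. Put $\A=\prod_{y\in Y_\J}\End(y)$. By (W4) this is a quotient of $\Walg'$, so there is a graded homomorphism $\Walg'_\hbar\rightarrow\A[\hbar]$, where $\A$ is placed in degree $0$. Since $\K[S']$ has no elements of degree $1$, its image lies in $\K[\hbar]+\hbar^2\A[\hbar]$. Hence $\A[\hbar]$ is a HC $\Walg'_\hbar$-algebra. Let $\D_\hbar$ be the algebra that Lemma \ref{Lem:fin} produces from it. By (W4), $\im\varphi=(\U_\hbar/\J_\hbar)[\hbar^{-1}]$.

The algebra $D$ embeds into $\A[[V']]$, and $\K[[V']]$ is the completed local ring of $\Orb'$ at $e'$. So $D$ is a torsion-free $\K[\overline{\Orb'}]$-module, and $D|_{\Orb'}$ is a homogeneous bundle of algebras. Its rank is the multiplicity of $\U/\J$, that is, $\dim\A$.

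Evaluation at $e'$ gives an algebra homomorphism from the fiber $D(e')$ to $\A$. It is equivariant for $Q'$ and $\g_{e'}$, so its kernel $K$ is $G_{e'}$-stable. The elements of $D$ that are sections of the subbundle $G\times^{G_{e'}}K$ form a $\g$-submodule of $\A[[V']]$ killed by evaluation. As in the proof of Lemma \ref{Lem:fin}, this submodule is zero. Since $D$ generates $D|_{\Orb'}$, we get $K=0$. So $D(e')\cong\A$ as algebras with a $Q'$-action. It follows that the center of $D|_{\Orb'}$ is the push-forward of the structure sheaf of $G\times^{G_{e'}}Y_\J$, and that $D|_{\Orb'}$ is Azumaya over its center.
\end{proof}

\subsection{Quantum level}
We return to the point $e$ and put $\B_\hbar=\D_{\hbar\dagger}$. The quotient of $\D_\hbar$ by $\U_\hbar/\J_\hbar$ is killed by a power of $\hbar$. So (W2) gives
$$\B=\Walg/\J_\dagger,\qquad \gr\B=B=D\otimes_{\K[\g^*]}\K[S].$$
On the open set $S^\circ=S\setminus\partial\Orb'$ the algebra $B$ is the push-forward of an Azumaya algebra $\E$ on $\widehat S$.

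Let $\I\subset\B$ be an ideal. On $S^\circ$ the ideal $\gr\I$ has the form $\mathfrak i\E$ for an ideal sheaf $\mathfrak i\subset\mathcal O_{\widehat S}$. The derivations $\hbar^{-2}[a,\cdot]$, $a\in\Walg_\hbar$, preserve $\I_\hbar$. On $\mathcal O_{\widehat S}$ they induce the lifts of Hamiltonian vector fields, which span the tangent bundle of $\widehat S$. Therefore, on each component of $\widehat S$, the ideal $\mathfrak i$ is either zero or the unit ideal. Let $\Sigma(\I)\subset\pi_0(\widehat S)$ be the set of components where it is zero.

For a finitely generated $\Walg$-module $N$ supported on $S\cap\overline{\Orb'}$, let $m(N)$ be the sum of its multiplicities on the irreducible components of $S\cap\overline{\Orb'}$. This function is additive in exact sequences, and
\begin{equation}\label{eq:mult}
m(\B/\I)=\sum_{C\in\Sigma(\I)}m_C,\qquad m_C:=\deg\big(C\rightarrow\pi(C)\big)\cdot\rk\E>0.
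\end{equation}

\begin{Lem}\label{Lem:lattice}
For ideals $\I_1,\I_2\subset\B$ we have
$$\Sigma(\I_1\I_2)=\Sigma(\I_1\cap\I_2)=\Sigma(\I_1)\cup\Sigma(\I_2),\qquad\Sigma(\I_1+\I_2)=\Sigma(\I_1)\cap\Sigma(\I_2).$$
\end{Lem}
\begin{proof}
The map $\Sigma$ reverses inclusions and $\gr(\I_1\I_2)\supset\gr\I_1\cdot\gr\I_2$. This gives the first two equalities and the inclusion $\subset$ in the last one. The exact sequence
$$0\rightarrow\B/(\I_1\cap\I_2)\rightarrow\B/\I_1\oplus\B/\I_2\rightarrow\B/(\I_1+\I_2)\rightarrow0$$
and (\ref{eq:mult}) show that this inclusion is an equality.
\end{proof}

\begin{Lem}\label{Lem:idem}
For each $C\in\pi_0(\widehat S)$ there is an ideal $\I\subset\B$ with $\Sigma(\I)=\{C\}$.
\end{Lem}
\begin{proof}
Ore localization turns $\B_\hbar/(\hbar^k)$ into a sheaf of algebras $\mathcal S_k$ on $S$. Here $\mathcal S_1$ is the sheaf associated with $B$, and the sequences
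$$0\rightarrow\mathcal S_{k-1}\xrightarrow{\hbar}\mathcal S_k\rightarrow\mathcal S_1\rightarrow0$$
are exact. The algebras $\Gamma(S^\circ,\mathcal S_k)$ are graded because $S^\circ$ is $\K^\times$-stable. Let $\widetilde\B_\hbar$ be their inverse limit in the category of graded algebras. It has no $\hbar$-torsion, and $\widetilde\B_\hbar/(\hbar)$ embeds into $\Gamma(\widehat S,\E)$. The latter is a finitely generated $\K[S]$-module, since the complement of $S\cap\Orb'$ in the equidimensional variety $S\cap\overline{\Orb'}$ has codimension at least $2$. So the grading of $\widetilde\B_\hbar$ is bounded below, and $\widetilde\B_\hbar$ is a finitely generated $\Walg_\hbar$-module.

In a ring $R$ with a central nilpotent element $\hbar$, a central idempotent of $R/\hbar R$ has a unique idempotent lift, and this lift is central. Indeed, for any idempotent lift $\epsilon$ we have $\epsilon R(1-\epsilon)=\hbar\epsilon R(1-\epsilon)$. So this space is zero, and so is $(1-\epsilon)R\epsilon$. Uniqueness holds because commuting idempotents with nilpotent difference coincide.

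Apply this to the characteristic function of $C$, on the principal open subsets of $S^\circ$ and for every $k$. By uniqueness, the lifts glue and are $\K^\times$-invariant. We obtain a central idempotent $\epsilon\in\widetilde\B_\hbar$ of degree $0$ such that $\widetilde\B_\hbar\epsilon/(\hbar)$ embeds into $\Gamma(C,\E)$.

Let $\I_\hbar$ be the kernel of $\B_\hbar\rightarrow\widetilde\B_\hbar\epsilon$. It is graded and $\hbar$-saturated, and its image in $B$ vanishes on $C$. So $C\in\Sigma(\I)$. On the other hand, $\B/\I$ embeds into $\widetilde\B_\hbar\epsilon/(\hbar-1)$, whence $m(\B/\I)\leqslant m_C$. Now use (\ref{eq:mult}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
We identify ideals of $\B$ with ideals of $\Walg$ that contain $\J_\dagger$. Since $\B$ is Noetherian, Lemma \ref{Lem:lattice} shows that for each $C$ there is a largest ideal $\I_C$ with $C\in\Sigma(\I_C)$, and that it is prime. It has a central character, so it is primitive. Lemma \ref{Lem:idem} gives $\Sigma(\I_C)=\{C\}$. Hence the map $C\mapsto\I_C$ is injective. It is $Q$-equivariant by construction.

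Recall that a proper quotient of a prime Noetherian algebra of finite Gelfand--Kirillov dimension has smaller Gelfand--Kirillov dimension, \cite[Korollar 3.6]{BK}. By (W3), $\I_C^\dagger\supset\J$, and $\VA(\U/\I_C^\dagger)$ contains $\VA(\Walg/\I_C)$, which meets $\Orb'$. So $\I_C^\dagger=\J$.

Conversely, let $\I$ be primitive with $\I^\dagger=\J$. Then $\I\supset\J_\dagger$, and $\VA(\Walg/\I)\not\subset\partial\Orb'$ by Corollary \ref{Cor:adm}. So $\Sigma(\I)$ contains some $C$, and $\I\subset\I_C$. Both quotients have Gelfand--Kirillov dimension $\dim\Orb'-\dim\Orb$, so $\I=\I_C$.

Finally, $D$ has no nonzero elements supported on $\partial\Orb'$. Its pull-back under the flat map $G\times S\rightarrow\g$ is $\K[G]\otimes B$, so the same holds for $B$. By Lemma \ref{Lem:lattice}, $\gr\bigcap_C\I_C$ vanishes on $S^\circ$. Therefore $\bigcap_C\I_C=0$ in $\B$.
\end{proof}

\begin{Rem}
By (W3) and (\ref{eq:mult}), the associated variety of $\I_C$ is $\overline{\pi(C)}$, and its multiplicity is $\deg(C\rightarrow\pi(C))(\dim y)^2$ for $y\in Y_\J$. If $\bullet^\dagger$ is injective, then $\I=(\I^\dagger)_\dagger$ for all primitive $\I$. So in this case $\bullet^\dagger$ is an isomorphism of posets onto its image.
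\end{Rem}

\section{Springer representations}
In this section $\K=\C$, the group $G$ is adjoint, and $W$ is the Weyl group. Springer representations and left cell modules are normalized so that the trivial representation corresponds to the regular orbit.

\subsection{Counting the ideals}
For an irreducible representation $\rho$ of $A(e')$, let $L_\rho$ be the corresponding local system on $\Orb'$. Put $E_\rho=\Hom_{A(e')}(\rho,H^{2d'}(\Fl_{e'}))$. This is an irreducible $W$-module or zero. Since $S$ is transversal to the orbits and contracts to $e$, the space $H^0(S\cap\Orb',L_\rho)$ is the stalk at $e$ of the lowest cohomology sheaf of $\IC(\Orb',L_\rho)$. The decomposition of the Springer sheaf, \cite{BM}, therefore gives
\begin{equation}\label{eq:BM}
H^0(S\cap\Orb',L_\rho)\cong\Hom_W\big(E_\rho,H^{2d'}(\Fl_e)\big)\quad\text{if }E_\rho\neq0.
\end{equation}

Let $\lambda$ be the central character of $\J\in\Prim_{\Orb'}(\U)$, let $W_{[\lambda]}$ be its integral Weyl group, and let $[\sigma]$ be the left cell module of $W_{[\lambda]}$ attached to $\J$. If $\lambda$ is integral, \cite[Theorem 1.1]{LO}, or regular and rational, \cite{BL}, there is an isomorphism of $A(e')$-modules
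\begin{equation}\label{eq:BL}
\C[Y_\J]\cong\Hom_{W_{[\lambda]}}\big([\sigma],H^{2d'}(\Fl_{e'})\big).
\end{equation}

\begin{Prop}\label{Prop:count}
For any $\J\in\Prim_{\Orb'}(\U)$, the permutation representation of $A(e)$ on the fiber of $\bullet^\dagger$ over $\J$ is
$$\bigoplus_\rho\Hom_{A(e')}(\rho,\C[Y_\J])\otimes H^0(S\cap\Orb',L_\rho).$$
If $\lambda$ is integral, or regular and rational, it is isomorphic to
$$\Hom_{W_{[\lambda]}}\big([\sigma],H^{2d'}(\Fl_e)_{\Orb'}\big).$$
\end{Prop}
\begin{proof}
By Theorem \ref{Thm:main} this representation is $H^0(\widehat S,\C)$. Decomposing the push-forward of the constant sheaf from $\Orb_\J$ gives the first formula. The second follows from (\ref{eq:BM}) and (\ref{eq:BL}).
\end{proof}

\subsection{Injectivity}
\begin{Lem}\label{Lem:GH}
If $E_\rho\neq0$, then $\rho$ occurs in $\C[Y_\J]$ for some $\J\in\Prim_{\Orb'}(\U)$.
\end{Lem}
\begin{proof}
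We use a theorem of Geck and H\'ezard, \cite[Sections 2, 3]{GH}, for the adjoint group in large characteristic, regarding $\Orb'$ as a unipotent class. It provides a semisimple element $s$ of finite order in the dual group and a family $\mathcal F$ of representations of its Weyl group $W_s$ with two properties. First, the truncated induction of the special member of $\mathcal F$ is $E_1$. Second, every irreducible equivariant local system on $\Orb'$ is, up to shift, the restriction of a character sheaf in the family $(s,\mathcal F)$.

Let $K$ be such a sheaf for $L_\rho$. Its restriction to the unipotent variety is, up to shift, a direct sum of intersection complexes from one block of the generalized Springer correspondence, namely the block of the cuspidal support of $K$, \cite{Lu3}. Since $K$ vanishes on unipotent classes of larger dimension, \cite{Lu4}, one of the summands is $\IC(\Orb',L_\rho)$. As $E_\rho\neq0$, the sheaf $K$ lies in the principal series, and so corresponds to some $E\in\mathcal F$. The multiplicity of that summand is then $\dim\Hom_{W_s}(E,E_\rho)$, \cite{Lu3}. So $E$ occurs in $E_\rho$.

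Choose a regular rational $\lambda$ with $W_{[\lambda]}=W_s$ and a left cell $\sigma$ with $E\subset[\sigma]$. Let $\J$ be the corresponding primitive ideal. The first property of $\mathcal F$ says that $\VA(\U/\J)=\overline{\Orb'}$, \cite{Joseph}. By (\ref{eq:BL}), $\rho$ occurs in $\C[Y_\J]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:inj}]
Each $\Orb_\J$ is a quotient of $G/G^\circ_{e'}$, so (2) implies (1).

Suppose (3) fails for $\Orb'$. By (\ref{eq:BM}), either $S\cap\Orb'$ is disconnected, or $H^0(S\cap\Orb',L_\rho)\neq0$ for some $\rho\neq1$ with $E_\rho\neq0$. Take $\J$ from Lemma \ref{Lem:GH}, applied to the trivial representation in the first case and to $\rho$ in the second. The trivial representation always occurs in $\C[Y_\J]$. So the fiber over $\J$ has at least two points by Proposition \ref{Prop:count}. Thus (1) implies (3).

Assume (3). Taking $\Orb'=\Orb$, we see that no nontrivial representation of $A(e)$ occurs in the Springer correspondence. This forces $A(e)=1$. In the exceptional types this is seen from the tables in \cite[13.3]{Carter}. In the classical types it is seen from the symbols of \cite[Sections 11--13]{Lu1}: if $A(e)\neq1$, a nontrivial representation with the same defect is obtained by exchanging the rows on an interval of even size, or on two consecutive intervals of odd size.

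Now suppose $H^0(S\cap\Orb',L_\rho)\neq0$. Then the restriction of $\IC(\Orb',L_\rho)$ to $\Orb$ is nonzero, so it involves the trivial local system. The cohomology sheaves of an intersection complex involve only local systems from its own block, \cite[Theorem 24.8]{Lu2}. Hence $E_\rho\neq0$. By (3) and (\ref{eq:BM}), $\rho$ is trivial and $S\cap\Orb'$ is connected. So $H^0$ of the preimage of $S$ in $G/G_{e'}^\circ$ is one-dimensional, which is (2).
\end{proof}

\begin{Rem}
Condition (2) holds for $e=0$. So (3) holds whenever the restriction $H^*(\Fl_0)\rightarrow H^*(\Fl_e)$ is surjective. In types $B$ and $C$ the list in Corollary \ref{Cor:list} coincides with the list of elements for which this surjectivity is conjectured in \cite[Conjecture B.7]{HKM}. In type $D$ our list is longer.
\end{Rem}

\section{Orthogonal and symplectic Lie algebras}
In this section $G=\operatorname{SO}_n$ or $\operatorname{Sp}_n$, $\Gamma=\Gamma(\mu,\mu')$, and $\widetilde X=\Spec\K[G/G^\circ_{e'}]$. The variety $X_\J$ is the quotient of $\widetilde X$ by the stabilizer of a point of $Y_\J$. So Theorem \ref{Thm:classical} follows from Theorem \ref{Thm:main} and the next statement.

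\begin{Prop}\label{Prop:torsor}
The fiber $\widetilde X_e$ is a $\Gamma$-torsor, on which $A(e)$ and $A(e')$ act through their homomorphisms to $\Gamma$.
\end{Prop}

The multiplicity of $j>0$ in $\mu'$ is $r'_{j-1}-2r'_j+r'_{j+1}$, and similarly for $\mu$. Since $r_k\leqslant r'_k$ for all $k$, we get:
\begin{equation}\label{eq:tight}
\begin{gathered}
\text{if $j>0$ is tight and is not a part of $\mu'$,}\\
\text{then $j\pm1$ are tight and $j$ is not a part of $\mu$.}
\end{gathered}
\end{equation}
The reductive centralizer of $e'$ in the full isometry group has an orthogonal factor for each symplectic part $j$. For orthogonal $k$, a reflection in this factor has determinant $-1$ on $\im e'^k$ exactly when $k<j$. So the determinants identify $A(e')$ with $\Gamma(\mu',\mu')$. For the full orthogonal group one drops the condition $\gamma_0=1$. By (\ref{eq:tight}), the homomorphisms to $\Gamma$ are well defined.

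\subsection{The Kraft--Procesi variety}
Let $V_k=\im e'^k$, with the form $(e'^ku,e'^kv)=\langle u,e'^kv\rangle$. It is symmetric for orthogonal $k$ and skew for symplectic $k$. Write $G(V_k)$ for the isometry group, and put $H=\prod_{k\geqslant1}G(V_k)$. Consider
$$Z=\{(x_k:V_{k-1}\rightarrow V_k)_{k\geqslant1}\mid x_kx_k^*=x_{k+1}^*x_{k+1}\text{ for all }k\geqslant1\}$$
and the map $\Theta:Z\rightarrow\g$, $(x_k)\mapsto x_1^*x_1$. The following is proved in \cite[Section 5]{KP2}.
\begin{itemize}
\item $Z$ is a reduced complete intersection of codimension $\dim H$, and $\Theta$ identifies $Z\quo H$ with the closure of $G(V_0)e'$.
\item The preimage $Z^0$ of $G(V_0)e'$ consists of the points with all $x_k$ surjective. It is the $G(V_0)\times H$-orbit of the point $z'$ given by $x_k=e'$.
\item The preimage of an orbit of codimension $2c$ has codimension at least $c$.
\end{itemize}

For symplectic $j>0$, the $j$-th equation says that
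$$\phi_j=(x_j^*,x_{j+1}):V_j\rightarrow V_{j-1}\oplus V_{j+1}$$
has isotropic image. The variety of such maps has codimension $\dim G(V_j)$. Its irreducible components correspond to the families of isotropic subspaces of dimension $r'_j$. There are two components if $r'_j>0$ and $j$ is not a part of $\mu'$, and one otherwise. When there are two, they are exchanged by the isometries of $V_{j-1}\oplus V_{j+1}$ of determinant $-1$, and they meet exactly in the non-injective maps.

Each component is the saturation, under $\operatorname{SO}(V_{j-1}\oplus V_{j+1})$, of $\Hom(V_j,\Lambda)$ for an isotropic subspace $\Lambda$. The unipotent radical of the stabilizer of $\Lambda$ acts trivially on this space. So the components are Cohen--Macaulay by Kempf's theorem on collapsings, \cite[Theorem 0]{Kempf}.

Let $Z'\subset Z$ be the subscheme on which each $\phi_j$ lies in the component containing $\phi_j(z')$. Put $X=Z'\quo H^\circ$.

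\begin{Lem}\label{Lem:Z}
The scheme $Z'$ is an irreducible Cohen--Macaulay variety. The variety $X$ is finite over $\overline{\Orb'}$, and $\widetilde X$ is its normalization.
\end{Lem}
\begin{proof}
The scheme $Z'$ is cut out of a Cohen--Macaulay variety by the equations with orthogonal index, and $\dim Z'\leqslant\dim Z$. So these equations form a regular sequence, and $Z'$ is Cohen--Macaulay of pure dimension $\dim Z$. In particular $Z'\cap Z^0$ is dense in $Z'$. It is open in $Z^0$, so $Z'$ is reduced.

An element of $G(V_0)\times H$ with determinants $(\gamma_k)$ maps $z'$ into $Z'$ if and only if $\gamma_{j-1}=\gamma_{j+1}$ for all symplectic $j>0$ that are not parts of $\mu'$. These are exactly the determinants of the elements stabilizing $z'$. Hence $Z'\cap Z^0$ is a single $G\times H^\circ$-orbit, and its quotient by $H^\circ$ is $G/G^\circ_{e'}$. Finally, $Z\quo H^\circ$ is finite over $Z\quo H$.
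\end{proof}

\begin{Lem}\label{Lem:fiber}
Proposition \ref{Prop:torsor} holds with $X$ in place of $\widetilde X$.
\end{Lem}
\begin{proof}
Choose isometries $V_k\cong\im e^k\oplus V_k^0$, the identity for $k=0$. Define $z\in\Theta^{-1}(e)$ by letting $x_k$ act as $e$ on $\im e^{k-1}$ and as zero on $V^0_{k-1}$. The group $H/H^\circ$ acts transitively on the fiber of $Z\quo H^\circ$ over $e$. Let $k>0$ be orthogonal. If $k$ is not tight, a reflection in $V_k^0$ fixes $z$. If $k$ is tight, $\Lambda^{r_k}(x_k\cdots x_1)$ is a semi-invariant whose weight is the determinant on $V_k$, and it does not vanish at $z$. So the fiber is a torsor over the group of families of signs indexed by the tight orthogonal $k>0$ with $r_k>0$.

It remains to see which of these points lie in $X$. Let $j$ be an index for which there are two components. If $j$ is not tight, then $\phi_j$ is not injective on the orbit $Hz$, so it lies in both components. If $j$ is tight, then $\phi_j$ is injective on all of $\Theta^{-1}(e)$, because $e^j=x_1^*\cdots x_j^*x_j\cdots x_1$ has rank $\dim V_j$. Its component is then locally constant on $\Theta^{-1}(e)$, and hence constant on the fibers of the quotient by $H^\circ$. An element of $H$ with determinants $(\gamma_k)$ changes this component exactly when $\gamma_{j-1}\neq\gamma_{j+1}$, where $\gamma_0=1$. So the nonempty set $X_e$ is a $\Gamma$-torsor.

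An element of $G_e$ moves $z$ in the same way as an element of $H$ with the same determinants on the spaces $\im e^k$. The same statement for $G_{e'}$ and $z'$ describes the deck transformations. This gives the actions.
\end{proof}

\subsection{Branches}
Proposition \ref{Prop:torsor} now follows from the next lemma. The singularities of covers in codimension $2$, which enter its first two steps, are studied in more detail in \cite{Matv}.

\begin{Lem}
The normalization map $\widetilde X\rightarrow X$ is bijective.
\end{Lem}
\begin{proof}
{\it Step 1.} Suppose that $\Orb$ has codimension $2$ in $\overline{\Orb'}$. We need to show that $|\widetilde X_e|\leqslant|\Gamma|$. By \cite{KP2}, the pair $(\mu',\mu)$ is obtained from one of the following pairs $(\nu',\nu)$ by first adding $s\geqslant0$ common columns, and then common top rows that form the Jordan type of an orthogonal direct summand:
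\begin{itemize}
\item[(a)] $(2)>(1,1)$ in $\spl_2$;
\item[(b)] $(2m)>(2m-2,2)$ in $\spl_{2m}$, $m>1$;
\item[(c)] $(2m+1)>(2m-1,1,1)$ in $\so_{2m+1}$;
\item[(d)] $(2m+1,2m+1)>(2m,2m,2)$ in $\spl_{4m+2}$;
\item[(e)] $(2m,2m)>(2m-1,2m-1,1,1)$ in $\so_{4m}$.
\end{itemize}
Moreover, $S\cap G(V_0)e'$ has two components in case (e) and one in the other cases.

Join tight orthogonal indices $j-1,j+1$ whenever $\Gamma$ imposes $\gamma_{j-1}=\gamma_{j+1}$. Call a resulting class {\it free} if it is finite and does not contain $0$. Then $\Gamma$ is the group of sign functions on the free classes. We compare these classes with those for $A(e')=\Gamma(\mu',\mu')$.

The non-tight indices are the $k$ with $s<k<s+\nu'_1$, and none of them is a part of $\mu'$. The index $s+\nu'_1$ is a part of $\mu'$. By (\ref{eq:tight}), $s$ is either $0$ or a part of $\mu'$. So in cases (a), (b) one free class disappears, and $|\Gamma|=|A(e')|/2$. In cases (c), (d) one class is shortened at one end, and $|\Gamma|=|A(e')|$. In case (e) one class is cut in two, and $|\Gamma|=2|A(e')|$ unless $\mu'$ is very even. If $\mu'$ is very even, then $A(e')$ and $\Gamma$ are trivial, and the two components lie in different $G$-orbits.

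By Lemma \ref{Lem:comp}, $|\widetilde X_e|$ is the number of components of the $A(e')$-cover of $S\cap\Orb'$ induced by $G/G^\circ_{e'}$. This proves the inequality in cases (c), (d), (e). In cases (a), (b) it remains to show that this cover is not trivial.

{\it Step 2.} Consider cases (a), (b), with $m=1$ in case (a). Put $k=s+2m-1$; this index is orthogonal. We construct a curve $x(t)\in\g\otimes\K[[t]]$ with $x(0)=e$ and generic point in $\Orb'$, such that $\Lambda^{r'_k}(x(t)^k)$ vanishes to order exactly $1$.

In $\spl_{2m}$ take $y+te_\beta$, where $\beta$ is the long simple root and $y$ is a generic element of the nilradical of the minimal parabolic subalgebra attached to $\beta$. The element $y$ is subregular, the curve is regular for $t\neq0$, and its $(2m-1)$-th power is $t$ times a fixed matrix of rank $1$. To add a column to a curve $y(t)$, write $y(0)=uu^*$ with $u$ surjective. The map $u\mapsto uu^*$ is smooth at surjective $u$, so $y(t)$ lifts to a curve $u(t)$. The curve $u(t)^*u(t)$ has the required types, and the identity $(u^*u)^{i+1}=u^*y^iu$ shows that the order of vanishing is preserved. To add rows, take the direct sum with a constant nilpotent element. After conjugation, $x(0)=e$.

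Regard $x^k$ as an element of $S^2V_0$. Since $G^\circ_{e'}$ acts trivially on $\Lambda^{r'_k}\im e'^k$, there is a map $\omega:G/G^\circ_{e'}\rightarrow\Lambda^{r'_k}V_0$ with $\omega\otimes\omega=\Lambda^{r'_k}(x^k)$. Our curve lifts to $G\times S$ by smoothness. If the cover were trivial over $S\cap\Orb'$, the generic point of the curve would lift to $G/G^\circ_{e'}$, and the order of vanishing would be even. So the cover is not trivial.

{\it Step 3.} Now let $e$ be arbitrary. Let $\Omega$ be the union of $\Orb'$ and the orbits of codimension $2$ in its closure. By the previous steps, $\widetilde X\rightarrow X$ is a homeomorphism over $\Omega$. Lemma \ref{Lem:comp} applies to $X$, with $\K^\times$ acting by scaling the maps $x_k$.

Let $T$ be a connected component of $X_S$. Its preimage in $S\times_\g Z'$ is connected, because $H^\circ$ is connected. This preimage is Cohen--Macaulay, and the part of it that does not lie over $\Omega$ has codimension at least $2$; both facts follow from those for $Z'$, since $G\times S\rightarrow\g$ is smooth. By Hartshorne's theorem, \cite{Hartshorne}, the part over $\Omega$ is connected. Hence so is the part of $T$ over $\Omega$, and so is its preimage in $\widetilde X_S$. The latter is dense in the preimage of $T$, which is therefore connected. By Lemma \ref{Lem:comp}, $\widetilde X_e\rightarrow X_e$ is bijective.
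\end{proof}

\subsection{The injective cases}
\begin{proof}[Proof of Corollary \ref{Cor:list}]
By Theorem \ref{Thm:inj} and Proposition \ref{Prop:torsor}, $\bullet^\dagger$ is injective if and only if the center of $G$ surjects onto $\Gamma(\mu,\mu')$ for all $\mu'\geqslant\mu$. The element $-1$, when it lies in $G$, maps to $((-1)^{r_k})$. So the condition is that, for all $\mu'\geqslant\mu$,
\begin{itemize}
\item[($*$)] there is at most one free class, and if there is one, then $n$ is even and $r_k$ is odd on it.
\end{itemize}
For orthogonal $k$, the rank $r_k$ has the parity of the number of symplectic parts of $\mu$ that exceed $k$, counted with multiplicities.

Suppose $k<l$ are tight orthogonal indices and $\mu$ has no part strictly between them. On $[k,l]$ the function $r_j$ is linear, while $r'_j\geqslant r_j$ is convex and has the same values at the ends. So the two functions coincide there, and $k,l$ lie in one class. For the partitions listed in the corollary it follows that there is at most one free class. It can occur only inside $[1,a-1]$ for $\spl_n$, or inside $[a+1,b-1]$ in the second case for $\so_n$. There $r_k$ is odd and $n$ is even, so ($*$) holds.

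Conversely, assume ($*$) and first take $\mu'=\mu$. For $\spl_n$ we find that $\mu$ has at most one distinct even part, and that its multiplicity is odd. For $\so_n$ we find that $\mu$ has at most two distinct odd parts, and that if there are two, their multiplicities are odd. If the number of symplectic parts is less than this maximum, then $n$ is odd or all $r_k$ with orthogonal $k$ are even, so ($*$) allows no free class at all.

Let $j\geqslant2$ be an orthogonal part of $\mu$ such that neither of $j\pm1$ is a part. Its multiplicity is even, so we can form $\mu'$ by replacing $(j,j)$ with $(j+1,j-1)$. Then $j$ is the only non-tight index, and $j\pm1$ are new symplectic parts. Unless $\mu$ is very even, the number of free classes goes up by one, which contradicts ($*$). So every orthogonal part $j\geqslant2$ is adjacent to a symplectic part, and $\mu$ is on the list.

Finally, let $\mu$ be very even, with parts $j$ and $j'\geqslant j+4$. Making the same replacement at both $j$ and $j'$ produces a free class containing $j+2$, on which $r_k$ is even. This again contradicts ($*$). So any two parts differ by at most $2$, and $\mu$ is on the list.
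\end{proof}

\end{document}
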